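\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{euscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\half}{{\textstyle\frac{1}{2}}}
\newcommand{\A}{\EuScript{A}}
\newcommand{\B}{\EuScript{B}}
\newcommand{\JJ}{\EuScript{J}}
\newcommand{\PP}{\EuScript{P}}
\newcommand{\TT}{\EuScript{T}}
\newcommand{\UU}{\EuScript{U}}
\newcommand{\VV}{\EuScript{V}}
\newcommand{\frakC}{\mathfrak{C}}

\begin{document}
\title[Thimbles and vanishing cycles]{Fukaya $A_\infty$-structures of thimbles and vanishing cycles: a short comparison}
\author{Claude}
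\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note concerns the Floer theory of a symplectic Lefschetz fibration $\pi: E \rightarrow \C$ with fibre $M$. A basis of vanishing paths determines a directed $A_\infty$-algebra $\A$, which can be computed from the Lefschetz thimbles in $E$ or from the vanishing cycles in $M$. Either description also supplies a map from the dual diagonal bimodule $\A^\vee$ to $\A$. In $M$, this is a connecting homomorphism, which records how $\A$ sits inside the Floer complexes of all pairs of vanishing cycles. In $E$, it is the continuation map which goes from pushing the thimbles down at infinity to pushing them up. Seidel \cite[Corollary 7.1]{I} proved the following weak form of his \cite[Conjecture 4]{hh}, and our purpose is to give a simpler proof.

\begin{theorem*}
Up to homotopy, the map $\A^\vee \rightarrow \A$ defined in $E$ is the map defined in $M$, precomposed with a self-quasi-isomorphism of $\A^\vee$.
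\end{theorem*}

The precise statement is Corollary \ref{th:main}. The hypotheses are those of \cite{I}: the fibration is exact, the basis is any simply intersecting one, and Floer complexes are ungraded, with coefficients in $\K = \Z/2$. From \cite{I} we take the definitions, along with the general transversality and compactness properties on which they rest. None of its comparison arguments is assumed.

We keep Seidel's strategy, which is to exhibit the Floer bimodule of the fibre as a quotient of a Floer bimodule in the total space. Three changes shorten the argument. First, \cite{I} shows, for three classes of surfaces in turn, that a Cauchy-Riemann equation in the base has exactly one solution and that this is regular. That takes Sturm-Liouville theory, an automatic regularity theorem, and gluing arguments. We need only the parity of the number of solutions, and a single homotopy to a linear equation computes it for all surfaces at once. Secondly, we get the relevant sub-bimodule from a gap in the action spectrum. This puts no condition on the almost complex structures, and no transversality argument within a constrained class is needed. Thirdly, we do not compare Hochschild cocycles. An automorphism of $\A$ can always be traded for one of $\A^\vee$, so it is enough to keep track of the units.

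Several ingredients have earlier sources. The deformation to paths through a common point occurs in \cite[Lemma 7.1]{I}, and a distinguished fibre plays a similar role in the restriction functor of \cite[Section 6]{VI}, which comes from unpublished work of Abouzaid and Seidel. Lemma \ref{th:confine} is a smoothed form of the barrier argument in \cite[Section 4.4]{I}, itself a relative of the integrated maximum principle \cite[Lemma 7.2]{as}. The triangularity argument in Lemma \ref{th:gamma} is taken from \cite[Section 7.5]{I}, and Lemma \ref{th:central} is the familiar action of Hochschild cohomology on bimodules. Broader comparison results, with different definitions, are proved in \cite{VI} using popsicle spaces, and in \cite{V} by constructing a nullhomotopy through a parametrized gluing analysis. Related exact triangles for wrapped categories appear in \cite{sylvan}. We do not recover the additional conclusions of those papers.

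\section{Geometry of the fibre}

\subsection{Surfaces\label{subsec:surfaces}}
Fix $m \geq 1$. Our surfaces $S$ are discs with boundary punctures, one of which is an output, while the other $d \geq 0$ are inputs. The punctures have strip-like ends with coordinates $(s,t)$, where $s \rightarrow -\infty$ at the output and $s \rightarrow +\infty$ at the inputs. The boundary components carry labels $i_0,\dots,i_d \in \{1,\dots,m\}$, listed in the direction of the boundary orientation, starting at the output. An end has \emph{type} $(i,j)$ if its sides $t = 0$ and $t = 1$ are labeled $i$ and $j$. Fix a function $g \geq 0$ with compact support in $(0,1)$ and $\int g = 1$. We use three kinds of surfaces, each with a one-form $\beta$.

\begin{itemize}
\item \emph{Polygons.} Here $d \geq 1$, $i_0 < \cdots < i_d$, and $\beta = 0$.
\item \emph{Strips.} Here $S$ is $\R \times [0,1]$ with $d-1$ boundary points removed, taken up to translation, and $\beta = g(t)\,dt$. The output is at $s = -\infty$, and the input at $s = +\infty$ is called \emph{principal}. The labels increase along each of the two sides, in the direction of the boundary orientation.
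\item \emph{Caps.} Here $d = 0$, and $S$ is $\R \times [0,1]$ with the end $s = +\infty$ filled in by a boundary point. We set $\beta = \xi(s)g(t)\,dt$, where $\xi$ is nonincreasing, $\xi = 1$ for $s \ll 0$, and $\xi = 0$ for $s \gg 0$.
\end{itemize}
In all cases
\begin{equation} \label{eq:beta}
\beta|\partial S = 0, \qquad d\beta \leq 0.
\end{equation}
On each end we have $\beta = \epsilon\, g(t)\,dt$ with $\epsilon \in \{0,1\}$, and $\epsilon = 0$ occurs only for types $(i,j)$ with $i<j$. Since $d \leq 2m-1$, there are only finitely many labelings.

\subsection{Pseudo-holomorphic maps}
Let $M$ be a compact exact symplectic manifold with boundary, with a compatible almost complex structure $I_M$. The boundary is assumed to be weakly convex: an $I_M$-holomorphic open disc which touches $\partial M$ lies in it. Write $\JJ(M)$ for the space of compatible almost complex structures equal to $I_M$ near $\partial M$. Our convention for Hamiltonian vector fields is $\omega(\cdot,X_F) = dF$.

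Let $V_1,\dots,V_m$ be exact Lagrangian spheres in the interior of $M$, pairwise transverse and without triple points. Take a function $F$ which vanishes near $\partial M$, with time-one map $\phi_F$, and which is in \emph{general position}. This means that each $\phi_F(V_i)$ is transverse to each $V_j$; that $\phi_F(V_i \cap V_j) \cap V_k$ and $V_i \cap V_j \cap \phi_F(V_k)$ are empty for $i<j$; and that no critical point of $F$ lies on any $V_i$. Given a family $J$ in $\JJ(M)$ parametrized by $S$, consider
\begin{equation} \label{eq:fibre}
\left\{
\begin{aligned}
& w: S \longrightarrow M, \qquad (dw - X_F \otimes \beta)^{0,1} = 0, \\
& w \text{ maps a boundary component labeled $i$ to $V_i$.}
\end{aligned}
\right.
\end{equation}
At an end of type $(i,j)$, the limit of $w$ is a point of $V_i \cap V_j$ if $\epsilon = 0$. If $\epsilon = 1$, it is an \emph{$F$-chord}, meaning a time-one trajectory of $X_F$ from $V_i$ to $V_j$ (suitably reparametrized).

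By \emph{data} we mean a choice of $J$ for all surfaces, consistent with gluing as in \cite[Section 9]{book}. The data are \emph{regular} if all moduli spaces of pairs $(S,w)$ are cut out transversally. To \emph{count} is to take the number mod $2$ of pairs of virtual dimension zero with given limits. For $d = 1$, one discards stationary solutions and divides by translation. Fix regular data in $M$ from now on.

\subsection{A bimodule map}
Let $R = \K e_1 \oplus \cdots \oplus \K e_m$, with the $e_i$ orthogonal idempotents. The spaces below are $R$-bimodules, in which $e_j(\cdot)e_i$ is spanned by limits of type $(i,j)$. Counting polygons makes the span $\bar\A$ of all points of $V_i \cap V_j$, $i<j$, into an $A_\infty$-algebra. Adjoining strict units gives $\A = R \oplus \bar\A$. Counting strips makes the span $\B$ of all $F$-chords into an $\bar\A$-bimodule. Counting caps labeled $i$ gives a cocycle which represents the unit $1 \in H^*(V_i;\K) \cong H(e_i \B e_i)$. Take any cocycles $b_i \in e_i\B e_i$ representing those units, and set
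\[
\B^+ = \bigoplus_i \K b_i \oplus \bigoplus_{i<j} e_j \B e_i, \qquad \B^- = \B/\B^+.
\]
By directedness, $\B^+$ is a sub-bimodule.

Let $H(\frakC)$ be the homotopy category of $\bar\A$-bimodules, or equivalently of strictly unital $\A$-bimodules; see \cite{subalgebras}. It is triangulated, with trivial shift. Quasi-isomorphisms are invertible in it, short exact sequences give exact triangles, and $\A$ is a two-sided unit for $\otimes_\A$ up to natural isomorphism. The map associated to the fibre is the connecting morphism $\Delta$ in the exact triangle
\begin{equation} \label{eq:triangle}
\B^- \stackrel{\Delta}{\longrightarrow} \B^+ \longrightarrow \B \longrightarrow \B^-.
\end{equation}

\section{Geometry of the base}

This section studies the equation which will govern the $\C$-component of our maps into the total space.

\subsection{Geometric data}
Write $(p,q)$ for the real coordinates on $\C$, and $U = \{0<p<1\}$. A \emph{simply intersecting basis} consists of properly embedded half-lines $l_1,\dots,l_m \subset \C$ of the following kind. They start in $\{p<-2\}$, and are disjoint there. The part of $l_i$ in $\{p \geq -2\}$ is the graph of a function $q_i(p)$, which equals a constant $o_i$ for $p \geq 1$. For $i<j$, the difference $q_i - q_j$ is nondecreasing, is negative at $0$, is positive at $1$, and has positive derivative on $(0,1)$.

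We straighten the graphs over $[0,1]$ by setting
\[
q_i^r(p) = (1-r)\,q_i(p) - r\, i\,(p - \half), \qquad r \in [0,1]
\]
(the letter $i$ always denotes an index). Fix $N$ so large that, for all $i,j,r$,
\[
|q_i^r - q_j^r| < N/2 \;\text{ and }\; |(q_i^r - q_j^r)'| < N \;\text{ on } [0,1],
\qquad |q_i - q_j| < N/2 \;\text{ on } [-1,\infty).
\]
To an end of type $(i,j)$, with its $\epsilon \in \{0,1\}$, associate the function
\begin{equation} \label{eq:crossing}
q_i^r(p) + \epsilon N (p - \half) - q_j^r(p), \qquad p \in [0,1].
\end{equation}
It is negative at $0$, is positive at $1$, and has positive derivative on $(0,1)$. Hence it has a unique zero. Fix $\delta > 0$ such that all these zeros, for all $r$, lie in $(\delta,1-\delta)$.

Let $S$ be a surface from Section \ref{subsec:surfaces}, and $*$ the Hodge operator, so that $*ds = dt$ and $*dt = -ds$. For $v = (p,q): S \rightarrow U$, consider
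\begin{equation} \label{eq:base}
\left\{
\begin{aligned}
& dq = *dp + N(p-\half)\beta, \\
& q = q_i^r(p) \text{ on a boundary component labeled $i$.}
\end{aligned}
\right.
\end{equation}
This is the Floer equation $(dv - X \otimes \beta)^{0,1} = 0$ for the Hamiltonian $\frac{N}{2}(p-\half)^2$, whose vector field is $X = N(p-\half)\partial_q$. On each end there is exactly one stationary solution, for which $p$ is the zero of \eqref{eq:crossing}. We always require $v$ to converge to it.

\subsection{An a priori bound}

\begin{lemma} \label{th:confine}
Let $v = (p,q): S \rightarrow \C$ be a smooth map with the limits just described, which satisfies \eqref{eq:base} on $v^{-1}(U)$. Suppose that each boundary component, labeled $i$ say, is mapped into an embedded arc whose part in $U$ is the graph of $q_i^r$. Then $\delta \leq p \leq 1-\delta$ on all of $S$.
\end{lemma}

\begin{proof}
Take a smooth function $\chi$ with $\chi(\half) = 0$, whose derivative is positive on $(0,\delta) \cup (1-\delta,1)$ and zero elsewhere. Set $k(p) = \int_{1/2}^p N(x-\half)\chi'(x)\,dx$, so $k \geq 0$. Both $\chi$ and $k$ vanish on $[\delta,1-\delta]$, hence $\chi(p)$ and $k(p)$ have compact support in $S$. By \eqref{eq:base},
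\[
\chi'(p)\, dp \wedge *dp = d\big(\chi(p)\,dq - k(p)\beta\big) + k(p)\,d\beta.
\]
This also holds outside $v^{-1}(U)$, where $\chi'(p) = k'(p) = 0$. On each of our arcs, the form $\chi(p)\,dq$ has a primitive. That primitive is constant on the subarc over $[\delta,1-\delta]$, which is where the image of the boundary component begins and ends. Therefore $\int_{\partial S} \chi(p)\,dq = 0$, and Stokes together with \eqref{eq:beta} gives $\int_S \chi'(p)\, dp \wedge *dp \leq 0$.

It follows that $dp = 0$ wherever $p \in (0,\delta) \cup (1-\delta,1)$. The level sets of such values are then open and closed, hence empty. Since $S$ is connected, the claim follows.
\end{proof}

\subsection{Linearization}
Consider Cauchy-Riemann operators on pairs $(P,Q)$ of real functions on $S$, of the form
\begin{equation} \label{eq:linear}
D(P,Q) = dQ - *dP - P\alpha, \qquad Q = aP \text{ on } \partial S.
\end{equation}
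Here $\alpha$ is a one-form on $S$, and $a$ is a function on $\partial S$. On each end $\zeta$, we ask that they converge exponentially to a form $\alpha_\zeta(t)\,dt$ and to constants $a_{\zeta,0}$, $a_{\zeta,1}$ (on the sides $t = 0,1$), such that
\begin{equation} \label{eq:positive}
a_{\zeta,0} + \textstyle\int_0^1 \alpha_\zeta(t)\,dt - a_{\zeta,1} > 0.
\end{equation}
The linearization of \eqref{eq:base} at any solution is of this kind, because the left side of \eqref{eq:positive} is the derivative of \eqref{eq:crossing} at its zero. An $s$-independent solution on an end has constant $P$, and \eqref{eq:positive} then forces it to vanish. Hence $D$ is Fredholm on the usual Sobolev spaces.

\begin{lemma} \label{th:linear}
The operator $D$ has index zero. It is invertible if $a$ is locally constant, $\alpha|\partial S = 0$, and $d\alpha \leq 0$.
\end{lemma}

\begin{proof}
Under the additional assumptions, an element of the kernel, which decays exponentially, satisfies
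\[
\int_S dP \wedge *dP = \int_{\partial S} \big(P\,dQ - \half P^2 \alpha\big) + \half \int_S P^2\, d\alpha \leq 0,
\]
since $P\,dQ = d(\half a P^2)$ along the boundary. So $P = 0$, and then $Q = 0$. Thus $D$ is injective in that case.

Condition \eqref{eq:positive} is convex. The index therefore depends only on the number $d$ of inputs, and we call it $\iota_d$. A translation-invariant operator is invertible, so $\iota_1 = 0$. The index is additive under gluing of ends \cite[Section 11]{book}, so $\iota_d + \iota_0 = \iota_{d-1}$. Hence $\iota_d = (1-d)\iota_0$. The first paragraph provides an injective operator with $d = 0$ (take $a = 0$, and $\alpha = \beta$ on a cap) and one with $d = 2$ (take $\alpha = 0$, and $a = -1,-2,-3$ on the successive sides). So $\iota_0 \leq 0$ and $-\iota_0 \leq 0$.
\end{proof}

\begin{lemma} \label{th:base}
Fix $S$.
\begin{itemize}
\item[(i)] If $d = 1$, the only solution of \eqref{eq:base} is the stationary one.
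\item[(ii)] For $r = 1$, the only solution is the constant $(\half,0)$, and its linearized operator is invertible.
\item[(iii)] The space of pairs $(r,v)$, with $r \in [0,1]$ and $v$ a solution, is compact.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The two limits coincide and $\beta$ is closed, so the energy is zero.

(ii) For $r = 1$, equation \eqref{eq:base} says that $(p-\half,q)$ lies in the kernel of \eqref{eq:linear}, with $\alpha = N\beta$, and with $a = -i$ on a component labeled $i$. Apply Lemma \ref{th:linear}.

(iii) Lemma \ref{th:confine} keeps $p$ in $[\delta,1-\delta]$, and the energy is bounded by Stokes. The interior equation is invariant under translation in $q$, and exactness excludes bubbles, so the usual rescaling argument bounds $|dv|$. Every point of $S$ lies within a bounded distance of $\partial S$, so $q$ is bounded too. Gromov compactness now applies, and (i) excludes breaking.
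\end{proof}

\section{Geometry of the total space}

\subsection{Lefschetz fibrations}
Let $\pi: E \rightarrow \C$ be an exact symplectic Lefschetz fibration as in \cite[Section 5.1]{I}. In particular, $\omega_E = d\theta_E$, the map $\pi$ is proper and holomorphic for a compatible $I_E$, and $\partial E$ is weakly convex. We regard $p$ and $q$ as functions on $E$. Over $\{p \geq -2\}$, the fibration is a product with fibre $M$, with $\omega_E = dp \wedge dq + \omega_M$ and $I_E = I_\C \times I_M$. Take a simply intersecting basis of vanishing paths $l_i$, with thimbles $L_i$. Over $\{p \geq -2\}$ we have $L_i = l_i \times V_i$, and we assume as before that the $V_i$ are pairwise transverse, without triple points. For $i<j$, the set $L_i \cap L_j$ lies over $U$, and projection to $M$ identifies it with $V_i \cap V_j$.

The following conditions on auxiliary choices need only hold outside a compact subset of $E \setminus \partial E$. An almost complex structure in $\JJ(E)$, which is compatible everywhere, should equal $I_E$ near $\partial E$, make $\pi$ holomorphic, and be invariant under translation in $q$ over $\{p \geq -1\}$. A \emph{$c$-displacement function} $H$ should vanish for $p \leq -1$, be independent of $q$, depend only on $p$ near $\partial E$, and satisfy $\partial_p H = c$ for $p \geq 2$.

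\subsection{Algebraic structures}
Fix constants with $c^- < o_j - o_i < c^+$ for all $i,j$, and $c^\pm$-displacement functions $H^\pm$ in general position with respect to the $L_i$. In \eqref{eq:fibre}, replace $(M,V_i,F)$ by $(E,L_i,H^\pm)$, and take regular data with values in $\JJ(E)$. Counting polygons gives an $A_\infty$-algebra $\bar\TT$. Counting strips gives $\bar\TT$-bimodules $\UU^\pm$, spanned by the $H^\pm$-chords. For $H^+$, counting caps gives cocycles in $e_i\UU^+e_i$.

The map associated to the total space is the bimodule homomorphism
\[
\Gamma: \UU^- \longrightarrow \UU^+.
\]
It counts solutions on \emph{continuation strips}. These are strips, no longer taken up to translation, with the Hamiltonian
\begin{equation} \label{eq:continuation}
H_s = (1-\eta(s))H^+ + \eta(s)H^-,
\end{equation}
where $\eta$ is nondecreasing, $\eta = 0$ for $s \ll 0$, and $\eta = 1$ for $s \gg 0$.

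\subsection{Analytic properties}
These definitions rest on three facts \cite[Sections 5 and 6]{I}, which we also use directly. Call two choices of data \emph{close} if they agree outside a fixed large compact subset of $E \setminus \partial E$, and are uniformly $C^\infty$-close on it.

\emph{Transversality.} Regular data are dense. They are chosen inductively, so regular data for some of our classes of surfaces can be kept when adding a further class.

\emph{Compactness.} Given a convergent sequence of data, solutions with fixed limits have a subsequence which converges to a possibly broken solution, without bubbles. The necessary $C^0$ bound comes from the maximum principle for $p \gg 0$, the open mapping theorem for $p<-1$, weak convexity, and a gradient bound as in Lemma \ref{th:base}(iii). It is uniform when the data vary on a fixed compact set.

\emph{Energy.} Choose functions with $df_i = \theta_E|L_i$. The action of an $H$-chord $y$ of type $(i,j)$ is $A(y) = \int_y (H\,dt - \theta_E) + f_j(y(1)) - f_i(y(0))$. For intersection points, use the same formula with $H = 0$. Suppose that $u$ is a solution on a strip or continuation strip, with output $y_0$ and inputs $y_1,\dots,y_d$, and that $\partial_s H_s \leq 0$. Stokes then gives, for any data,
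\begin{equation} \label{eq:energy}
0 \leq \int_S \half |du - X_{H_s} \otimes \beta|^2 \leq A(y_0) - A(y_1) - \cdots - A(y_d).
\end{equation}

\section{Comparison results}

\subsection{Outline}
Keep the basis, the constants $c^\pm$, and all choices in the fibre fixed. As in \cite{I}, the choices in the total space will be adapted to them.

\begin{theorem} \label{th:comparison}
One can choose $H^\pm$ and regular data in $E$ so that the following hold.
\begin{itemize}
\item[(i)] $\bar\TT = \bar\A$.
\item[(ii)] There is a short exact sequence of bimodules $0 \rightarrow \VV \rightarrow \UU^+ \stackrel{\rho}{\rightarrow} \B \rightarrow 0$, such that $\Gamma$ takes values in $\VV$ and is a quasi-isomorphism $\UU^- \rightarrow \VV$.
\item[(iii)] There are cocycles $z_i \in e_i\UU^+e_i$ with $\rho(z_i) = b_i$.
\end{itemize}
\end{theorem}

To view $\Delta$ and $\Gamma$ as maps $\A^\vee \rightarrow \A$, one uses quasi-isomorphisms
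\begin{equation} \label{eq:four}
\Phi: \A \rightarrow \B^+, \quad \Psi: \B^- \rightarrow \A^\vee, \quad
\Pi: \A \rightarrow \UU^+, \quad \Xi: \UU^- \rightarrow \A^\vee.
\end{equation}
In \cite{I}, particular ones are obtained from Hochschild cocycles, as cochain level forms of unitality and Poincar\'e duality. We need no information about how they are constructed.

\begin{corollary} \label{th:main}
For any quasi-isomorphisms \eqref{eq:four}, there is a quasi-isomorphism $\Theta: \A^\vee \rightarrow \A^\vee$ such that $\Pi^{-1} \circ \Gamma \circ \Xi^{-1}$ is homotopic to $\Phi^{-1} \circ \Delta \circ \Psi^{-1} \circ \Theta$.
\end{corollary}

The deduction uses one formal observation.

\begin{lemma} \label{th:central}
Let $f: \PP \rightarrow \A$ be a morphism in $H(\frakC)$, and $\Lambda$ an automorphism of $\A$. Then $\Lambda f = f \Lambda_\PP$ for some automorphism $\Lambda_\PP$ of $\PP$.
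\end{lemma}

\begin{proof}
Let $\ell_\PP: \A \otimes_\A \PP \rightarrow \PP$ and $\ell'_\PP: \PP \otimes_\A \A \rightarrow \PP$ be the natural isomorphisms. For any automorphism $\nu$ of $\A$, the maps $\Lambda_\PP = \ell_\PP (\nu \otimes \mathrm{id}) \ell_\PP^{-1}$ form a natural automorphism of the identity functor, so $\Lambda_\A f = f \Lambda_\PP$. By naturality of $\ell'$, the map $\Lambda_\A$ is the conjugate of $\nu$ by $\ell_\A (\ell'_\A)^{-1}$. Choose $\nu$ so that this conjugate is $\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{th:main}]
Consider the sub-bimodule
\[
\UU' = \bigoplus_i \K z_i \oplus \bigoplus_{i<j} e_j \UU^+ e_i \subset \UU^+.
\]
Since $\UU^+ \simeq \A$, the cohomology of $e_j\UU^+e_i$ is zero for $i>j$, and one-dimensional for $i = j$. In the latter case it is spanned by $[z_i]$, because $[\rho(z_i)] = [b_i] \neq 0$. So $\UU' \hookrightarrow \UU^+$ is a quasi-isomorphism. Next, $\rho$ maps $\UU'$ onto $\B^+$ with kernel $\bigoplus_{i<j} e_j \VV e_i$. This kernel is acyclic, since $\VV \simeq \UU^- \simeq \A^\vee$. We obtain an isomorphism $\Sigma^+: \UU^+ \rightarrow \B^+$ in $H(\frakC)$, whose composition with $\B^+ \hookrightarrow \B$ is $\rho$.

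By Theorem \ref{th:comparison}(ii), there is an exact triangle
\[
\UU^- \stackrel{\Gamma}{\longrightarrow} \UU^+ \stackrel{\rho}{\longrightarrow} \B \longrightarrow \UU^-.
\]
The pair $(\Sigma^+,\mathrm{id}_\B)$ extends to an isomorphism from this triangle to \eqref{eq:triangle}. Its third component $\Sigma^-: \UU^- \rightarrow \B^-$ satisfies $\Sigma^+ \Gamma = \Delta \Sigma^-$. Therefore
\[
\Pi^{-1} \Gamma\, \Xi^{-1} = \big(\Pi^{-1} (\Sigma^+)^{-1} \Phi\big) \circ \big(\Phi^{-1} \Delta \Psi^{-1}\big) \circ \big(\Psi\, \Sigma^- \Xi^{-1}\big).
\]
The outer factors are automorphisms of $\A$ and of $\A^\vee$. Lemma \ref{th:central} moves the first of them to the right of the middle factor.
\end{proof}

It remains to prove Theorem \ref{th:comparison}.

\subsection{The choice of Hamiltonians}
Choose functions $h^\pm(p)$ which vanish for $p \leq -1$, have slope $c^\pm$ for $p \geq 2$, and satisfy the following for all $i,j$:
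\begin{equation} \label{eq:h}
\left\{
\begin{aligned}
& (h^+)' = N(p-\half) \text{ on } [0,1], \\
& q_i + (h^+)' > q_j \text{ on } [1,\infty), \\
& q_i + (h^-)' < q_j \text{ on } [-\half,\infty), \\
& h^- \leq h^+, \text{ with equality on } (-\infty,0].
\end{aligned}
\right.
\end{equation}
The inequalities imposed on $N$ and $c^\pm$ make this possible. Let $\psi(p)$ be a cutoff function, equal to $0$ for $p \leq -1$ and to $1$ for $p \geq -\half$. Set
\[
H^\pm = h^\pm(p) + \psi(p)F + G,
\]
where $G$ has compact support in $\{p<-\half\} \setminus \partial E$.

Over $\{p \geq -\half\}$ we have $X_{H^\pm} = ((h^\pm)'\partial_q,X_F)$, so this region is invariant. A chord of type $(i,j)$ in it consists of an $F$-chord and a solution of $q_i + (h^\pm)' = q_j$. For $H^-$, there is no such solution. For $H^+$ there is exactly one, namely the zero of \eqref{eq:crossing} with $r = 0$ and $\epsilon = 1$. So there are two kinds of chords:
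\begin{itemize}
\item \emph{Left} chords lie in $\{p<-\half\}$, and are the same for $H^+$ and $H^-$. Every $H^-$-chord is of this kind.
\item \emph{Right} chords are $H^+$-chords lying over $U$. They correspond bijectively to $F$-chords, and are nondegenerate.
\end{itemize}
We also count the points of $L_i \cap L_j$, $i<j$, as right limits. General position of $H^\pm$ over $\{p \geq -\half\}$ follows from that of $F$, and a generic $G$ achieves it on the rest of $E$.

Now take a nonincreasing function $\tau(p)$, equal to $0$ for $p \leq -\half$ and to $-1$ for $p \geq 0$, and replace $h^\pm$ by $h^\pm + \lambda \tau$ for some $\lambda > 0$. This preserves \eqref{eq:h}, general position, and the set of chords. It lowers the action of every right chord by $\lambda$, and leaves the actions of left chords and intersection points unchanged. There are finitely many generators, and $d \leq 2m-1$. So we can fix $\lambda$ so large that the right side of \eqref{eq:energy} is negative whenever the output is a right chord and the principal input is a left chord. Moreover, \eqref{eq:continuation} satisfies $\partial_s H_s \leq 0$, because $H^- \leq H^+$. This proves:

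\begin{lemma} \label{th:gap}
For any data, a solution on a strip or continuation strip whose output is a right chord also has a right chord as its principal input. \qed
\end{lemma}

\subsection{The bimodule map}
Let $\VV \subset \UU^+$ be the span of the left chords.

\begin{lemma} \label{th:gamma}
For any regular data, $\VV$ is a sub-bimodule, and $\Gamma$ is a quasi-isomorphism from $\UU^-$ to $\VV$.
\end{lemma}

\begin{proof}
Lemma \ref{th:gap} shows that $\VV$ is a sub-bimodule and that $\Gamma$ takes values in it. The spaces $\UU^-$ and $\VV$ have the same generators, with the same actions. By \eqref{eq:energy}, a solution contributing to the linear term of $\Gamma$ either strictly increases the action or has energy zero. In the second case it is stationary. Conversely, each left chord gives one stationary solution, of index zero, since $H^+ = H^-$ near it. The linear term of $\Gamma$ is therefore the identity plus a strictly triangular map, hence bijective.
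\end{proof}

\subsection{The counts}
In this section we consider polygons, strips and caps, with Hamiltonian $H^+$. Fix a smooth pointwise contraction of $\JJ(M)$ to $I_M$. Running it over $-1 \leq p \leq 0$ turns each $J \in \JJ(M)$ into an element of $\JJ(E)$, which equals $I_E$ for $p \leq -1$ and $I_\C \times J$ for $p \geq 0$. Applying this to our data in $M$ gives consistent data in $E$, which we call the \emph{split data}. We do not claim that they are regular.

We will use homotopy invariance of the mod $2$ degree \cite{smale} in the following form. Take a smooth one-parameter family, over a closed interval, of index zero Fredholm sections of Banach bundles. If the total zero set is compact, and the zeros over the two endpoints are regular, then the numbers of zeros over the endpoints agree mod $2$.

\begin{proposition} \label{th:counts}
For regular data sufficiently close to the split data, each count in $E$ with only right limits equals the count in $M$ with the corresponding limits.
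\end{proposition}

\begin{proof}
There are finitely many choices of labels and limits, so we may fix one.

\emph{Step 1: the split data.} Over $U$, the equation and the boundary conditions are products. If $u$ is a solution with right limits, then $\pi \circ u$ satisfies the hypotheses of Lemma \ref{th:confine} with $r = 0$. So $u$ lies over $U$. Solutions are therefore exactly the triples $(S,v,w)$, where $v$ solves \eqref{eq:base} with $r = 0$ and $w$ solves \eqref{eq:fibre}. The linearized operator, including variations of $S$, is block triangular, and its diagonal blocks are the operators of $v$ and of $(S,w)$. By Lemma \ref{th:linear}, the triple $(S,v,w)$ has the same virtual dimension as $(S,w)$. The same holds for triples in which $v$ solves \eqref{eq:base} for another value of $r$.

\emph{Step 2: no breaking.} Still for the split data, take a possibly broken solution with our limits, of total virtual dimension zero. Working from the output towards the inputs, Lemma \ref{th:gap} shows that all intermediate limits are right limits. So Step 1 applies to every component. A component with $d = 1$ has stationary $v$ by Lemma \ref{th:base}(i), so its $w$ is not stationary. By regularity in $M$, each component then has nonnegative virtual dimension. If there are $k$ components, these dimensions add up to $1-k$. Hence $k = 1$.

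Thus every such solution is unbroken and lies over $U$. The same is true for all data sufficiently close to the split data. This follows from compactness, because $U$ is open and a limit of broken solutions is broken.

\emph{Step 3: the homotopy.} If $d = 1$, then $v$ is stationary and its operator is invertible. The solutions for the split data are then regular, and correspond bijectively to those in $M$. Step 2 and the implicit function theorem give the result.

Otherwise, deform the equation for maps into $U \times M$ in two stages. First join the given regular data to the split data, through data so close that Step 2 applies. Then move the boundary conditions to $(\text{graph of } q_i^r) \times V_i$, letting $r$ run from $0$ to $1$. Consider the solutions of virtual dimension zero. Over the first stage, they form a compact set by Step 2. Over the second stage, they are the $(r,S,v,w)$ in which $(S,w)$ is one of the finitely many pairs counted in $M$, and $v$ solves \eqref{eq:base} on that $S$. This set is compact by Lemma \ref{th:base}(iii). At $r = 1$, Lemma \ref{th:base}(ii) gives exactly one solution for each $(S,w)$. That solution is regular, since both diagonal blocks of its linearization are invertible. The degree principle stated above completes the proof.
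\end{proof}

\begin{proof}[Proof of Theorem \ref{th:comparison}]
Choose regular data for polygons, $H^+$-strips and caps, close enough to the split data for Proposition \ref{th:counts} to hold. Extend them by arbitrary regular data for $\UU^-$ and $\Gamma$. For polygons, the proposition gives (i). For strips, it says that the bijection between right chords and $F$-chords is an isomorphism of bimodules $\UU^+/\VV \cong \B$. Together with Lemma \ref{th:gamma}, this gives (ii). For caps, it says that $\rho$ takes the cocycle in $e_i\UU^+e_i$ obtained by counting them to a representative of the unit $[b_i]$. Since $\rho$ is onto, we can add a coboundary to make the image equal to $b_i$. This gives (iii).
\end{proof}

\end{document}
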